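\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Consistent ordering characterizes the convergence\\ of the direct extension of ADMM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The direct extension of the alternating direction method of multipliers (``e-ADMM'') to $m\ge3$ blocks may diverge. It is known to converge if $m-2$ of the functions are strongly convex and the penalty parameter is small, or if $m=3$ and two blocks are orthogonal. We determine exactly which assumptions of sparsity, orthogonality and strong convexity guarantee convergence. The criterion is Young's consistent ordering. If the coupling graph of each group of constraints is consistently ordered, then the e-ADMM converges for every penalty parameter. If this holds only after the strongly convex blocks are deleted, then it converges for small penalty parameters and may diverge for large ones. In every other case there is a problem on which it diverges for every sequence of penalty parameters, adaptive or not. In particular, strong convexity is unnecessary, for any $m$, when each constraint couples two blocks; this proves the convergence of the distributed algorithm D-ADMM on non-bipartite networks. Our range for the penalty parameter is sharp up to an absolute constant. We also establish ergodic, non-ergodic and linear convergence rates.
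\end{abstract}

\section{Introduction}

We study the separable convex minimization model
\begin{equation}\label{model}
\min\Big\{\theta(x):=\sum_{i=1}^m\theta_i(x_i)\ \Big|\ Ax:=\sum_{i=1}^mA_ix_i=b\Big\},
\end{equation}
where $\theta_i:\R^{n_i}\to(-\infty,\infty]$ are closed proper convex functions, $A_i\in\R^{l\times n_i}$ and $b\in\R^l$. Constraints on a single block are included in $\theta_i$. For a penalty parameter $\beta>0$, the augmented Lagrangian function is
\[
\mathcal L_\beta(x,z)=\theta(x)-\ip{z}{Ax-b}+\frac\beta2\|Ax-b\|^2 .
\]
The direct extension of the alternating direction method of multipliers (e-ADMM) reads
\begin{equation}\label{eadmm}
\left\{\begin{aligned}
x_i^{k+1}&=\arg\min_{x_i}\mathcal L_\beta(x_1^{k+1},\dots,x_{i-1}^{k+1},x_i,x_{i+1}^k,\dots,x_m^k,z^k),\quad i=1,\dots,m,\\
z^{k+1}&=z^k-\beta(Ax^{k+1}-b).
\end{aligned}\right.
\end{equation}
For $m=2$ this is the ADMM of \cite{GM}, which converges for every $\beta>0$. For $m=3$, Chen, He, Ye and Yuan \cite{CHYY} found a linear system on which it diverges for every constant $\beta$. Since then, much work has asked what must be known about \eqref{model} to guarantee the convergence of the unmodified scheme.

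Most answers assume strong convexity and a small $\beta$. For general $m$, convergence was proved with $m$ strongly convex functions in \cite{HanYuan}, with $m-1$ in \cite{LMZ}, and with $\theta_3,\dots,\theta_m$ strongly convex by Tao and Yuan \cite{TY}, who also showed that $m-3$ do not suffice. For $m=3$, the case of one strongly convex function is treated in \cite{CHY,LST}.

Less is known about the role of the matrices. For $m=3$, it suffices that $A_i^\top A_j=0$ for one pair $i\ne j$ \cite{CHYY}, whereas $A_3=I$ does not suffice \cite{XW}. For the consensus constraints $x_i=x_j$ on the edges of a network, Wei and Ozdaglar \cite{WO} obtained an $O(1/t)$ rate for the averaged iterates. The algorithm D-ADMM of Mota et al.\ \cite{MXAP} is \eqref{eadmm} applied to the same constraints. They proved convergence for bipartite networks or strongly convex functions, and observed it numerically in other cases. General graph structures are usually handled by changing the iteration \cite{BCN,CLL}, or by adding variables until the graph becomes bipartite \cite{SWYY}.

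Which combinations of sparsity, orthogonality and strong convexity make the e-ADMM convergent? We answer this question completely. Split the constraints into groups, and describe each group by a graph $\Gamma_\alpha$. Its vertices are the blocks that occur in the group, and its edges are the pairs not assumed to be orthogonal there. Let $S$ be the set of blocks assumed to be strongly convex. Following Young's theory of over-relaxation \cite{Young}, call a graph \emph{consistently ordered} if, along each of its cycles, the block index goes up as many times as it goes down. Theorem~\ref{thm:class} shows that there are three cases.
\begin{itemize}
\item[(I)] Every $\Gamma_\alpha$ is consistently ordered. Then the e-ADMM converges for every $\beta>0$.
\item[(II)] Every $\Gamma_\alpha-S$ is consistently ordered, but some $\Gamma_\alpha$ is not. Then the e-ADMM converges for small $\beta$ and may diverge for large $\beta$.
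\item[(III)] Some $\Gamma_\alpha-S$ is not consistently ordered. Then there is a problem with this structure on which the e-ADMM diverges for every sequence of penalty parameters $\beta_k>0$.
\end{itemize}

A complete graph is consistently ordered only if it has at most two vertices. This explains the number $m-2$ in \cite{TY}, and shows that the two remaining blocks may be placed anywhere. The triangle is the only graph on three vertices that is not consistently ordered, which explains the orthogonality conditions in \cite{CHYY}. The condition is imposed on each group separately, so the union of the graphs may be arbitrary. Case (I) therefore contains all problems whose constraints each couple two blocks, such as network and multistage models, with any number of nonsmooth convex functions updated in any fixed order.

Section~\ref{sec:pre} gives the definitions and a splitting of $A$ derived from consistent ordering. Section~\ref{sec:conv} proves convergence, and Sections~\ref{sec:rate} and \ref{sec:lin} give convergence rates. Section~\ref{sec:neg} constructs the divergent examples and completes the classification. Section~\ref{sec:end} concludes.

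\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Write $A^\top A=D+U+U^\top$, where $D$ is block diagonal and $U$ is strictly upper block triangular. Thus $U_{ij}=A_i^\top A_j$ for $i<j$. Let $\|\cdot\|$ denote the Euclidean or spectral norm, and for a block vector $x$ put
\[
|x|^2:=\ip{x}{Dx}=\sum_{i=1}^m\|A_ix_i\|^2 .
\]
For any sequence, $\Delta a^k:=a^k-a^{k-1}$. A function $f$ is strongly convex with modulus $\mu>0$ if $f-\frac\mu2\|\cdot\|^2$ is convex. For a graph $\Gamma$, we denote by $\Gamma-S$ the graph obtained by deleting the vertices in $S$.

\subsection{Patterns and assumptions}

All problems in this paper, including the counterexamples, satisfy the following assumption. It makes each subproblem in \eqref{eadmm} uniquely solvable.

\begin{ass}\label{as1}
Each $A_i$ has full column rank, and the set of KKT points
\[
\mathcal W^*:=\{w=(x,z)\mid Ax=b,\ A^\top z\in\partial\theta(x)\}
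\]
is nonempty.
\end{ass}

\begin{definition}
A \emph{pattern} consists of a set $S\subseteq\{1,\dots,m\}$ and finitely many graphs $\Gamma_\alpha$ whose vertex sets have union $\{1,\dots,m\}$. Problem \eqref{model} \emph{has this pattern} if the rows of $A$ can be split into groups indexed by $\alpha$ so that, with $A_{\alpha i}$ the part of $A_i$ in group $\alpha$,
\begin{itemize}
\item[1)] $A_{\alpha i}=0$ if $i$ is not a vertex of $\Gamma_\alpha$;
\item[2)] $A_{\alpha i}^\top A_{\alpha j}=0$ if $i\ne j$ are not adjacent in $\Gamma_\alpha$;
\item[3)] $\theta_j$ is strongly convex, with some modulus $\mu_j>0$, for every $j\in S$.
\end{itemize}
The dimensions and all other data are unrestricted.
\end{definition}

\begin{definition}
A graph on a subset of $\{1,\dots,m\}$ is \emph{consistently ordered} if its vertices have integer levels $\ell(i)$ such that $\ell(j)=\ell(i)+1$ for every edge $\{i,j\}$ with $i<j$.
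\end{definition}

Levels can always be assigned along a spanning forest. Hence this definition is equivalent to the condition on cycles in the introduction. By the parity of the levels, a consistently ordered graph is bipartite.

\begin{ass}\label{as2}
Problem \eqref{model} has a pattern in which every $\Gamma_\alpha-S$ is consistently ordered.
\end{ass}

Let $C:=\{1,\dots,m\}\setminus S$. For $i\in C$, let $d(i)$ be the largest number of vertices in a path of $\bigcup_\alpha(\Gamma_\alpha-S)$ that has increasing indices and ends at $i$. Then
\begin{equation}\label{depth}
i,j\in C,\quad i<j,\quad A_i^\top A_j\ne0\qquad\Longrightarrow\qquad d(i)<d(j).
\end{equation}
Two parameters of the pattern enter our estimates:
\[
\chi:=\max_{i\in C}d(i),\qquad \nu:=\max_\alpha\#\{\text{vertices of $\Gamma_\alpha$ in $S$}\},
\]
with $\chi:=1$ if $C$ is empty. If the union of the graphs is properly coloured and the blocks are updated colour by colour, then $\chi$ is at most the number of colours.

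\subsection{Optimality conditions}

Fix $w^*=(x^*,z^*)\in\mathcal W^*$ and put
\[
e^k:=x^k-x^*,\qquad u^k:=(z^k-z^*)/\beta,\qquad r^k:=Ax^k-b=Ae^k .
\]
By the optimality conditions of the subproblems, \eqref{eadmm} is equivalent to
\begin{equation}\label{opt}
A^\top z^k+\beta U\Delta x^k\in\partial\theta(x^k),\qquad \Delta z^k=-\beta r^k\qquad(k\ge1).
\end{equation}
Equivalently, $A^\top z^*+\beta g^k\in\partial\theta(x^k)$, where
\begin{equation}\label{lin}
g^k:=A^\top u^k+U\Delta e^k,\qquad \Delta u^k=-Ae^k .
\end{equation}
The monotonicity of the subdifferentials gives
\begin{align}
\beta\ip{g^k}{e^k}&\ge\sum_{j\in S}\mu_j\|e_j^k\|^2&&(k\ge1),\label{M1}\\
\ip{\Delta g_i^k}{\Delta x_i^k}&\ge0&&(k\ge2,\ i=1,\dots,m).\label{M2}
\end{align}

\subsection{Two lemmas from linear algebra}

The first lemma splits the columns indexed by $C$ into two parts. They play the roles of the first and second blocks of the original ADMM.

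\begin{lemma}\label{lem:split}
Under Assumption~\ref{as2} there are matrices $P$ and $Q$ such that, for all block vectors $\xi,\xi'$ supported on $C$,
\begin{equation}\label{split}
A\xi=P\xi+Q\xi,\qquad \ip{\xi}{U\xi'}=\ip{P\xi}{Q\xi'},\qquad
\ip{\xi}{D\xi'}=\ip{P\xi}{P\xi'}+\ip{Q\xi}{Q\xi'} .
\end{equation}
\end{lemma}

\begin{proof}
Fix a group $\alpha$ and levels $\ell$ for $\Gamma_\alpha-S$. Let $H_a$ be the sum of the ranges of the $A_{\alpha i}$ with $\ell(i)\le a$, and let $E_a$ be the orthogonal complement of $H_{a-1}$ in $H_a$. The spaces $E_a$ are mutually orthogonal. If $\ell(i)=a$, the range of $A_{\alpha i}$ lies in $H_a$ and is orthogonal to $H_{a-2}$. Therefore $A_{\alpha i}=P_{\alpha i}+Q_{\alpha i}$, where the range of $P_{\alpha i}$ lies in $E_a$ and that of $Q_{\alpha i}$ lies in $E_{a-1}$.

It follows that $P_{\alpha i}^\top Q_{\alpha j}$ equals $A_{\alpha i}^\top A_{\alpha j}$ if $\ell(j)=\ell(i)+1$, and is zero otherwise. For adjacent vertices, $\ell(j)=\ell(i)+1$ is equivalent to $i<j$. For distinct non-adjacent vertices, $A_{\alpha i}^\top A_{\alpha j}=0$. Thus $P_{\alpha i}^\top Q_{\alpha j}$ equals $A_{\alpha i}^\top A_{\alpha j}$ for $i<j$ and zero for $i\ge j$.

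Set all other blocks of $P$ and $Q$ to zero and sum over $\alpha$. This gives the first two identities, and the third follows from $D=A^\top A-U-U^\top$.
\end{proof}

\begin{lemma}\label{lem:cs}
Under Assumption~\ref{as2}, let $\xi$ be supported on $C$ and let $y,y'$ be supported on $S$. Then
\[
\max\{|\ip{\xi}{Uy}|,|\ip{y}{U\xi}|\}\le\sqrt{2\nu}\,|\xi|\,|y|,\qquad
|\ip{y}{Uy'}|\le\nu|y|\,|y'|,\qquad \|Ay\|\le\sqrt\nu\,|y| .
\]
\end{lemma}

\begin{proof}
Since $\Gamma_\alpha-S$ is bipartite, the vectors $A_{\alpha i}\xi_i$ form two orthogonal families. Any partial sum of them therefore has norm at most $(2\sum_i\|A_{\alpha i}\xi_i\|^2)^{1/2}$. Moreover, $\sum_j\|A_{\alpha j}y_j\|\le(\nu\sum_j\|A_{\alpha j}y_j\|^2)^{1/2}$. These facts prove the inequalities within each group. Summing over $\alpha$ with the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Convergence}\label{sec:conv}

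Throughout this section, Assumptions~\ref{as1} and \ref{as2} hold and $w^k=(x^k,z^k)$ is generated by \eqref{eadmm}. Write $e^k=\xi^k+y^k$, with $\xi^k$ supported on $C$ and $y^k$ supported on $S$, and define
\[
s^k:=P\xi^k+Q\xi^{k-1},\qquad X^k:=\Delta\xi^k,\qquad \sigma_k:=\sqrt\nu\,|y^k|,\qquad
\varepsilon_k:=\|s^k\|^2+|X^k|^2+\sigma_k^2+\sigma_{k-1}^2 .
\]
We call $s^k$ the \emph{staggered residual}. Since $A\xi^k=s^k+QX^k$, we have
\begin{equation}\label{res}
r^k=s^k+QX^k+Ay^k,\qquad \|r^k\|^2+|\Delta x^k|^2\le5\varepsilon_k .
\end{equation}
All solutions have the same components in $S$. Hence $y^k$, $s^k$ and $\varepsilon_k$ do not depend on the choice of $w^*$.

Our goal is to show that $\sum_k\varepsilon_k<\infty$. The natural potential function controls $s^k$ but not the increments $X^k$. The main step is to recover the increments from $s^k$.

\subsection{Measuring the distance to a solution point}

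Define
\[
V^k:=\|u^k\|^2+\|Q\xi^k\|^2,\qquad W^k:=V^k-2\ip{\xi^k}{Uy^k}.
\]
The function $V^k$ extends the classical potential function for two blocks and its version for consensus constraints in \cite{WO}.

\begin{lemma}\label{lem:energy}
For $k\ge1$,
\begin{equation}\label{energy}
2\ip{g^k}{e^k}+\|s^k\|^2+\Delta W^k=R^k,
\end{equation}
where $R^k=0$ if $S=\emptyset$, and in general
\begin{equation}\label{Rb}
R^k\le2\sigma_k\sigma_{k-1}+2\|s^k\|\sigma_k+|X^k|(5\sigma_k+3\sigma_{k-1}).
\end{equation}
Furthermore,
\begin{equation}\label{WV}
|\xi^k|\le\sqrt2\,\|Q\xi^k\|+\|s^k\|+|X^k|,\qquad
|W^k-V^k|\le\tfrac12V^k+8\sigma_k^2+3\sigma_k(\|s^k\|+|X^k|).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lin}, $2\ip{u^k}{r^k}=-\Delta\|u^k\|^2-\|r^k\|^2$. Also $\|r^k\|^2=|e^k|^2+2\ip{e^k}{Ue^k}$. Hence
\[
2\ip{g^k}{e^k}+\Delta\|u^k\|^2+|e^k|^2+2\ip{e^k}{Ue^{k-1}}=0 .
\]
Substitute $e^k=\xi^k+y^k$. By \eqref{split}, the terms containing only $\xi$ are
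\[
|\xi^k|^2+2\ip{\xi^k}{U\xi^{k-1}}=\|s^k\|^2+\Delta\|Q\xi^k\|^2 .
\]
For the crossing terms, $\ip{A\xi^k}{Ay^k}=\ip{\xi^k}{Uy^k}+\ip{y^k}{U\xi^k}$ gives
\[
\ip{\xi^k}{Uy^{k-1}}+\ip{y^k}{U\xi^{k-1}}
=\ip{A\xi^k}{Ay^k}-\Delta\ip{\xi^k}{Uy^k}+\ip{X^k}{Uy^{k-1}}-\ip{y^k}{UX^k}.
\]
Thus \eqref{energy} holds with
\[
R^k=-|y^k|^2-2\ip{y^k}{Uy^{k-1}}-2\ip{s^k+QX^k}{Ay^k}-2\ip{X^k}{Uy^{k-1}}+2\ip{y^k}{UX^k},
\]
and Lemma~\ref{lem:cs} yields \eqref{Rb}.

By \eqref{split}, $|\xi^k|$ is the Euclidean norm of the pair $(s^k+QX^k-Q\xi^k,\,Q\xi^k)$. This proves the first inequality in \eqref{WV}. The second follows from $|W^k-V^k|\le2\sqrt2\,\sigma_k|\xi^k|$ and $4\sigma_k\|Q\xi^k\|\le\frac12\|Q\xi^k\|^2+8\sigma_k^2$.
\end{proof}

\subsection{Bounding the increments by the staggered residual}

For integers $K>J\ge1$, put
\[
\bar s^2:=\sum_{k=J+1}^K\|s^k\|^2,\qquad \bar X^2:=\sum_{k=J+1}^K|X^k|^2,\qquad \bar\sigma^2:=\sum_{k=J-1}^K\sigma_k^2 .
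\]
In the two-block analysis, \eqref{M2} is used for the last block. Here we sum it over each of the sets $\{i\in C\mid d(i)\ge a\}$ and compare the results for consecutive values of $a$.

\begin{lemma}\label{lem:inc}
We have $\bar X\le2\sqrt{\chi(\bar s^2+3\varepsilon_J)}+48\chi\bar\sigma$.
\end{lemma}

\begin{proof}
For $k\ge2$, \eqref{lin} gives
\begin{equation}\label{dg}
\begin{aligned}
-\Delta g^k&=(D+U^\top)e^k+U(2e^{k-1}-e^{k-2})\\
&=\big[D\xi^{k-1}+U\xi^{k-2}+U^\top\xi^k\big]+\big[DX^k+2UX^{k-1}\big]
+\big[(D+U^\top)y^k+U(2y^{k-1}-y^{k-2})\big].
\end{aligned}
\end{equation}
For $1\le a\le\chi+1$, let $X_a^k$ be obtained from $X^k$ by setting the blocks with $d(i)<a$ to zero. Put
\[
p_a^k:=PX_a^k,\qquad q_a^k:=QX_a^k,\qquad v_a^k:=p_a^k+q_a^{k-1},\qquad
T_a:=\sum_{k=J+1}^K\|v_a^k\|^2+\|q_a^K\|^2 .
\]
By \eqref{M2}, the inner product of \eqref{dg} with $X_a^k$ is nonpositive. We evaluate it bracket by bracket. By \eqref{split}, the first bracket contributes $\ip{p_a^k}{s^{k-1}}+\ip{q_a^k}{s^k}$. By \eqref{depth}, $\ip{X_a^k}{UX^{k-1}}=\ip{X_a^k}{UX_a^{k-1}}$, so the second contributes $\|p_a^k\|^2+\|q_a^k\|^2+2\ip{p_a^k}{q_a^{k-1}}$. For the third we use $\ip{X_a^k}{Dy^k}=0$ and Lemma~\ref{lem:cs}. After regrouping, we obtain
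\[
\|v_a^k\|^2+\ip{v_a^k}{s^{k-1}}+\Delta\big(\|q_a^k\|^2+\ip{q_a^k}{s^k}\big)
\le\sqrt2\,|X^k|(\sigma_k+2\sigma_{k-1}+\sigma_{k-2}).
\]
Sum over $k=J+1,\dots,K$, and apply $\|v\|^2+\ip vs\ge\frac12\|v\|^2-\frac12\|s\|^2$ to the pairs $(v_a^k,s^{k-1})$ and $(q_a^K,s^K)$. Since $\|q_a^J\|\le|X^J|$, this gives
\begin{equation}\label{Ta}
T_a\le\bar s^2+\|s^J\|^2+2\|q_a^J\|^2+2\ip{q_a^J}{s^J}+8\sqrt2\,\bar X\bar\sigma
\le\bar s^2+3\varepsilon_J+12\bar X\bar\sigma .
\end{equation}

The vector $Y_a^k:=X_a^k-X_{a+1}^k$ is supported on the blocks with $d(i)=a$. By \eqref{split} and \eqref{depth}, $\ip{PY_a^k}{QY_a^{k-1}}=\ip{Y_a^k}{UY_a^{k-1}}=0$. Therefore
\[
\|v_a^k-v_{a+1}^k\|^2=\|PY_a^k\|^2+\|QY_a^{k-1}\|^2,
\]
and consequently
\[
\sum_{k=J+1}^K|Y_a^k|^2\le\sum_{k=J+1}^K\|v_a^k-v_{a+1}^k\|^2+\|q_a^K-q_{a+1}^K\|^2\le2T_a+2T_{a+1}.
\]
Summing over $a=1,\dots,\chi$ and using \eqref{Ta}, we get $\bar X^2\le4\chi(\bar s^2+3\varepsilon_J)+48\chi\bar X\bar\sigma$. The assertion follows.
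\end{proof}

\subsection{Main convergence result}

We restrict the penalty parameter by
\begin{equation}\label{beta}
0<\beta\le\min_{j\in S}\frac{\mu_j}{500\,\chi\,\nu\,\|A_j\|^2}.
\end{equation}
If $S=\emptyset$, this allows every $\beta>0$.

\begin{lemma}\label{lem:sum}
If \eqref{beta} holds, there is a constant $c$, depending only on $\chi$, such that for all $w^*\in\mathcal W^*$ and $K>J\ge1$,
\begin{equation}\label{sum}
V^K+\sum_{k=J+1}^K\big(\varepsilon_k+\ip{g^k}{e^k}\big)\le c\,(V^J+\varepsilon_J).
\end{equation}
\end{lemma}

\begin{proof}
Let $G:=\sum_{k=J+1}^K\ip{g^k}{e^k}$. Summing \eqref{energy}, and using \eqref{Rb} together with \eqref{WV} at $k=K$, we get
\[
2G+\bar s^2+\tfrac12V^K\le W^J+10\bar\sigma^2+5\bar s\bar\sigma+11\bar X\bar\sigma .
\]
We have $5\bar s\bar\sigma\le\frac14\bar s^2+25\bar\sigma^2$, and Lemma~\ref{lem:inc} gives
\[
11\bar X\bar\sigma\le\tfrac12(\bar s^2+3\varepsilon_J)+(242+528)\chi\bar\sigma^2 .
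\]
Hence $2G+\frac14\bar s^2+\frac12V^K\le W^J+\frac32\varepsilon_J+805\chi\bar\sigma^2$. By \eqref{M1} and \eqref{beta}, $\ip{g^k}{e^k}\ge500\chi\sigma_k^2$, so that $\bar\sigma^2\le\varepsilon_J+G/(500\chi)$. It follows that
\[
0.39\,G+\tfrac14\bar s^2+\tfrac12V^K\le W^J+\big(\tfrac32+805\chi\big)\varepsilon_J .
\]
By \eqref{WV}, the right-hand side is at most a constant times $V^J+\varepsilon_J$. This bounds $G$, $\bar s^2$ and $V^K$, hence also $\bar\sigma^2$, and then $\bar X^2$ by Lemma~\ref{lem:inc}.
\end{proof}

\begin{theorem}\label{thm:conv}
Suppose that Assumptions~\ref{as1} and \ref{as2} hold and $\beta$ satisfies \eqref{beta}. From every starting point, the sequence $\{w^k\}$ generated by the e-ADMM \eqref{eadmm} converges to a point of $\mathcal W^*$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sum}, $\sum_k\varepsilon_k<\infty$ and $\{V^k\}$ is bounded. Thus $y^k\to0$, and $\{w^k\}$ is bounded by \eqref{WV}. By \eqref{res}, $r^k\to0$ and $\Delta x^k\to0$. Since the graph of $\partial\theta$ is closed, \eqref{opt} shows that every cluster point of $\{w^k\}$ lies in $\mathcal W^*$.

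Choose such a cluster point as $w^*$. By \eqref{energy} and \eqref{Rb}, $\Delta W^k$ is bounded above by a constant multiple of $\varepsilon_k$. Moreover, $W^k-V^k\to0$, so $\{W^k\}$ is bounded below. Hence $\{W^k\}$ converges, and so does $\{V^k\}$. The limit is zero, because $V^k\to0$ along a subsequence. Thus $u^k\to0$, and $\xi^k\to0$ by \eqref{WV}.
\end{proof}

\begin{corollary}\label{cor:pair}
Suppose that Assumption~\ref{as1} holds and each row of $A$ involves at most two blocks. Then the e-ADMM converges to a KKT point for every $m$, every fixed order of the blocks and every $\beta>0$.
\end{corollary}

\begin{proof}
Take $S=\emptyset$ and let each row be a group. Each $\Gamma_\alpha$ then has at most one edge.
\end{proof}

\begin{remark}
For the constraints $x_i=x_j$ on the edges of a connected network, every $A_i$ has full column rank. Thus D-ADMM \cite{MXAP} converges on every connected network, for all convex functions, whenever a KKT point exists.
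\end{remark}

\begin{remark}
In the setting of \cite{TY} there is one complete graph, with $\chi=2$ and $\nu=m-2$. The range \eqref{beta} then has the same order in $m$ as the range in \cite{TY}, but a worse constant. We have not optimized the number $500$. Section~\ref{sec:sharp} shows that the factor $\chi\nu$ cannot be improved.
\end{remark}

\section{Worst-case convergence rates}\label{sec:rate}

Let $\hat x^t:=\frac1t\sum_{k=1}^tx^k$ and $E:=\|z^0-z^*\|^2/\beta^2+\sum_i\|A_i(x_i^0-x_i^*)\|^2$. The non-ergodic estimate below uses the monotonicity argument of He and Yuan \cite{HeYuan}.

\begin{theorem}\label{thm:rate}
Under the hypotheses of Theorem~\ref{thm:conv}, both $\|A\hat x^t-b\|$ and $|\theta(\hat x^t)-\theta(x^*)|$ are $O(1/t)$. If $S=\emptyset$, then for all $t\ge1$:
\begin{itemize}
\item[1)] $\displaystyle\|A\hat x^t-b\|\le\frac{2\sqrt E}{t}$ and $\displaystyle|\theta(\hat x^t)-\theta(x^*)|\le\frac{\beta E/2+2\|z^*\|\sqrt E}{t}$;
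\item[2)] $\displaystyle\|Ax^{t+1}-b\|^2+\frac{\dist^2\big(A^\top z^{t+1},\partial\theta(x^{t+1})\big)}{\beta^2\max_i\|A_i\|^2}\le\frac{362\,\chi E}{t}$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $A\hat x^t-b=(u^0-u^t)/t$. The subgradient inequalities at $x^*$ and $x^k$, with the convexity of $\theta$, give
\[
0\le\theta(\hat x^t)-\theta(x^*)-\ip{z^*}{A\hat x^t-b}\le\frac\beta t\sum_{k=1}^t\ip{g^k}{e^k}.
\]
The $O(1/t)$ bounds now follow from Lemma~\ref{lem:sum}. If $S=\emptyset$, then \eqref{energy} gives
\begin{equation}\label{tele}
V^t+\sum_{k=1}^t\big(2\ip{g^k}{e^k}+\|s^k\|^2\big)=V^0\le E,
\end{equation}
and assertion 1) follows.

For 2), put $\Phi_k:=\|r^k\|^2+\|QX^k\|^2$. The identity \eqref{energy} was derived from the linear relations \eqref{lin} alone, so it also holds for the differenced sequences:
\[
2\ip{\Delta g^k}{\Delta x^k}+\|\Delta s^k\|^2+\Delta\Phi_k=0\qquad(k\ge2).
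\]
By \eqref{M2}, $\Phi_k$ is nonincreasing. Next, \eqref{tele} gives $|e^1|^2=\|s^1-Qe^0\|^2+\|Qe^1\|^2\le4E$, so $|X^1|^2\le9E$. Lemma~\ref{lem:inc} with $J=1$ then yields $\sum_{k\ge2}|X^k|^2\le4\chi(3E+27E)$. Since $\Phi_k\le2\|s^k\|^2+3|X^k|^2$,
\[
t\,\Phi_{t+1}\le\sum_{k\ge2}\Phi_k\le362\chi E .
\]
Finally, \eqref{opt} and \eqref{split} give $\dist(A^\top z^k,\partial\theta(x^k))\le\beta\|P^\top QX^k\|$ and $\|P\|\le\max_i\|A_i\|$.
\end{proof}

\section{Linear convergence under an error bound}\label{sec:lin}

Let $\mathcal R(w):=\|Ax-b\|+\dist(A^\top z,\partial\theta(x))$, and let $w^\infty$ be the limit in Theorem~\ref{thm:conv}.

\begin{ass}\label{as3}
There are $\kappa,\delta>0$ such that $\dist(w,\mathcal W^*)\le\kappa\mathcal R(w)$ whenever $\|w-w^\infty\|\le\delta$ and $\mathcal R(w)\le\delta$.
\end{ass}

Robinson \cite{Rob} proved that a multifunction whose graph is a finite union of polyhedra is locally upper Lipschitz at every point. Applied to the inverse of the KKT mapping, this shows that Assumption~\ref{as3} holds whenever all $\theta_i$ are piecewise linear-quadratic. Linear and convex quadratic programs are examples.

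\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:conv} and Assumption~\ref{as3}, $\{w^k\}$ converges R-linearly.
\end{theorem}

\begin{proof}
By \eqref{opt} and \eqref{res}, $\mathcal R(w^J)^2=O(\varepsilon_J)$. For large $J$, take for $w^*$ the point of $\mathcal W^*$ nearest to $w^J$. Assumption~\ref{as3} then gives $V^J=O(\varepsilon_J)$. The tail $Z_J:=\sum_{k>J}\varepsilon_k$ does not depend on $w^*$, so \eqref{sum} gives
\[
Z_J\le c'\varepsilon_J=c'(Z_{J-1}-Z_J)
\]
with $c'$ independent of $J$. Hence $Z_J$ decreases geometrically. By \eqref{res}, $\|\Delta w^k\|^2=O(Z_{k-1})$, which proves the assertion.
\end{proof}

\section{Necessity of the conditions}\label{sec:neg}

We now show that neither Assumption~\ref{as2} nor the order of the bound \eqref{beta} can be relaxed.

\subsection{An invariant for linear homogeneous equations}

As in \cite{CHYY,TY}, take $\theta=0$, $b=0$, scalar blocks and a nonsingular square matrix $A$. In iteration $k$ we allow any penalty parameter $\beta_k>0$ and the multiplier update
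\begin{equation}\label{gam}
z^{k+1}=z^k-\gamma_k\beta_kAx^{k+1},\qquad\gamma_k\ge\gamma>0 .
\end{equation}
The e-ADMM corresponds to $\gamma_k\equiv1$. Let $M:=-(D+U^\top)^{-1}U$ be the Gauss--Seidel matrix of $A^\top A$. Since the parameters vary, the spectral radius of one iteration no longer decides divergence. We use instead a bilinear form in $(x,z)$ that increases for all values of the parameters.

\begin{lemma}\label{lem:inv}
Suppose that $M$ has a non-real eigenvalue $1/(1+\lambda)$ with
\begin{equation}\label{unst}
2\gamma\,(|\lambda|-\re\lambda)>|\lambda|^2 .
\end{equation}
Then there are $\rho>1$ and a nonempty open set of starting points from which $\|x^k\|\,\|z^k\|\ge c\rho^k$ for all $k$. Here $c>0$ depends on the starting point, but not on $\{\beta_k\}$ or $\{\gamma_k\}$.
\end{lemma}

\begin{proof}
Put $v^k:=A^{-1}z^k$. The subproblems read $\beta_k[(D+U^\top)x^{k+1}+Ux^k]=A^\top Av^k$, that is,
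\[
v^k-\beta_kx^{k+1}=M(v^k-\beta_kx^k).
\]
Let $f\ne0$ be a complex row vector with $fM=f/(1+\lambda)$, and set $a_k:=fv^k$, $c_k:=fx^k$ and $d_k:=\beta_kc_{k+1}$. Then
\[
\beta_k(c_{k+1}-c_k)=\lambda(a_k-d_k),\qquad a_{k+1}=a_k-\gamma_kd_k .
\]
Write $\lambda=|\lambda|e^{2\mathrm i\varphi}$ with $0<\varphi<\pi$. Let $\omega:=-\mathrm ie^{-\mathrm i\varphi}$, so that $\re\omega=-\sin\varphi$ and $\re(\omega\lambda)=|\lambda|\sin\varphi$. For $\Omega_k:=\re(\omega\bar a_kc_k)$ we obtain
\begin{align*}
\beta_k(\Omega_{k+1}-\Omega_k)&=\re\big(\omega\lambda\,\bar a_k(a_k-d_k)\big)-\gamma_k|d_k|^2\re\omega\\
&\ge|\lambda|\sin\varphi\,|a_k|^2-|\lambda|\,|a_k|\,|d_k|+\gamma\sin\varphi\,|d_k|^2 .
\end{align*}
The last form is positive definite if $4\gamma|\lambda|\sin^2\varphi>|\lambda|^2$, which is \eqref{unst}. On the other hand,
\[
\beta_k|\Omega_k|\le|a_k|\,|(1+\lambda)d_k-\lambda a_k|\le(1+2|\lambda|)(|a_k|^2+|d_k|^2).
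\]
The factor $\beta_k$ cancels, and we get $\Omega_{k+1}\ge\Omega_k+(\rho-1)|\Omega_k|$ with $\rho>1$ depending only on $\lambda$ and $\gamma$.

Since $\lambda$ is not real, $f$ is not a multiple of a real vector, so it maps the real vectors onto $\mathbb C$. The open set $\{\Omega_0>0\}$ is therefore nonempty. On this set,
\[
\|f\|^2\|A^{-1}\|\,\|x^k\|\,\|z^k\|\ge\Omega_k\ge\rho^k\Omega_0 .\qedhere
\]
\end{proof}

\begin{remark}
The matrix in \cite{CHYY} has columns $(1,1,1)^\top$, $(1,1,2)^\top$ and $(1,2,2)^\top$. For this matrix, $140\lambda^2-21\lambda+1=0$. Thus $|\lambda|^2=1/140$ and $\re\lambda=3/40$, and \eqref{unst} holds with $\gamma=1$. No rule for adapting the penalty parameter can repair that example.
\end{remark}

\subsection{Divergence without consistent ordering}

Call a cycle \emph{unbalanced} if it has different numbers of increasing and decreasing steps. The next proof applies Young's scaling by levels \cite{Young} to a cycle on which the levels do not close up.

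\begin{lemma}\label{lem:cycle}
Given an unbalanced cycle on $n$ blocks and $\gamma>0$, there is a nonsingular $n\times n$ matrix that satisfies the hypothesis of Lemma~\ref{lem:inv} and whose columns are orthogonal unless they are neighbours on the cycle.
\end{lemma}

\begin{proof}
List the cycle as $i_1,\dots,i_n$ and extend the list periodically. Let $h_0=0$, and let $h_{j+1}-h_j$ be $1$ if $i_{j+1}>i_j$ and $-1$ otherwise. Then $h_{j+n}=h_j+n_0$ with $n_0\ne0$.

Write $x_j$ for the variable of block $i_j$, and extend it by $x_{j+n}=-x_j$. Define a symmetric matrix $G$ by
\[
(Gx)_j=ax_j-x_{j-1}-x_{j+1}.
\]
Its eigenvalues are $a-2\cos((2q+1)\pi/n)$, $q=0,\dots,n-1$. Take $a=2\cos(\pi/n)+\epsilon$ with $\epsilon>0$. Then $G$ is positive definite, and $A:=G^{1/2}$ has the required orthogonality.

A number $\eta$ is an eigenvalue of $M$ if $\eta(D+U^\top)x+Ux=0$ for some $x\ne0$. For $\tau\in\mathbb C$, set
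\[
\eta=e^{-2\tau},\qquad\zeta=\frac{\mathrm i\pi+n_0\tau}{n},\qquad x_j=e^{\zeta j-\tau h_j}.
\]
Then $x_{j+n}=-x_j$. In row $j$, the neighbour $j\pm1$ contributes $-x_{j\pm1}$ if it is updated later, and $-\eta x_{j\pm1}$ if it is updated earlier. In both cases the contribution is $-e^{-\tau\pm\zeta}x_j$. Therefore $\eta$ is an eigenvalue whenever
\[
a=F(\tau):=2e^\tau\cosh\frac{\mathrm i\pi+n_0\tau}{n}.
\]
We have $F(0)=2\cos\frac\pi n$, and $F'(0)=2\cos\frac\pi n+2\mathrm i\frac{n_0}n\sin\frac\pi n$ is not real. By the inverse function theorem, there is a solution $\tau=\epsilon/F'(0)+O(\epsilon^2)$. It gives
\[
\lambda=e^{2\tau}-1=2\epsilon/F'(0)+O(\epsilon^2).
\]
For small $\epsilon$, this number is not real, and $|\lambda|-\re\lambda$ is at least a positive multiple of $\epsilon$. Since $|\lambda|^2=O(\epsilon^2)$, condition \eqref{unst} holds.
\end{proof}

We can now state the classification.

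\begin{theorem}\label{thm:class}
Every pattern belongs to exactly one of the following cases.
\begin{itemize}
\item[\rm(I)] Every $\Gamma_\alpha$ is consistently ordered. Then, for every problem with this pattern, the e-ADMM converges to a KKT point for every $\beta>0$ and every starting point.
\item[\rm(II)] Every $\Gamma_\alpha-S$ is consistently ordered, but some $\Gamma_\alpha$ is not. Then the same conclusion holds for $\beta$ satisfying \eqref{beta}. There is also a problem with this pattern on which, for every sufficiently large $\beta$, the e-ADMM generates an unbounded sequence from some starting point.
\item[\rm(III)] Some $\Gamma_\alpha-S$ is not consistently ordered. Then there are a problem with this pattern and a nonempty open set of starting points from which the iterates of the e-ADMM grow at least exponentially for every sequence of penalty parameters $\beta_k>0$.
\end{itemize}
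\end{theorem}

\begin{proof}
The convergence statements follow from Theorem~\ref{thm:conv}, applied with $S$ replaced by $\emptyset$ in case (I).

In case (III), choose an unbalanced cycle in $\Gamma_\alpha-S$. Give its blocks the zero function, and place the rows of the matrix from Lemma~\ref{lem:cycle}, with $\gamma=1$, in group $\alpha$. Give every other block $i$ a scalar variable, the function $x_i^2/2$, and a row $x_i=0$ in a group containing $i$. This problem has the pattern and satisfies Assumption~\ref{as1}. The blocks of the cycle evolve independently of the others, so Lemma~\ref{lem:inv} applies.

In case (II), use the same construction with an unbalanced cycle of $\Gamma_\alpha$, but give every block the function $x_i^2/2$. In the variables $(x,z/\beta)$ the iteration is linear, and its matrix depends continuously on $1/\beta\ge0$. At $1/\beta=0$ its spectral radius exceeds $1$ by Lemma~\ref{lem:inv}. By continuity, the same is true for all large $\beta$.
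\end{proof}

Since $\gamma$ is arbitrary in Lemma~\ref{lem:cycle}, the conclusion of (III) also holds for the damped update \eqref{gam}, with a problem that depends on $\gamma$.

\begin{corollary}
Consider a single group with graph $\Gamma$, and suppose that the order of the blocks may be chosen. The least size of a set $S$ that guarantees convergence for small $\beta$ is the least number of vertices whose deletion makes $\Gamma$ bipartite. For the complete graph this number is $m-2$.
\end{corollary}

\begin{proof}
A consistently ordered graph is bipartite. Conversely, a bipartite graph is consistently ordered when one colour class is listed before the other. Now apply Theorem~\ref{thm:class}.
\end{proof}

\subsection{Sharpness of the range of $\beta$}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
For all integers $\chi\ge17$ and $\nu\ge1$, and every $\beta>0$, there is a problem that satisfies Assumptions~\ref{as1} and \ref{as2} with these parameters, for which
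\[
\beta\le\min_{j\in S}\frac{24\,\mu_j}{(\chi-1)\,\nu\,\|A_j\|^2},
\]
and on which the e-ADMM has an orbit of period two.
\end{theorem}

\begin{proof}
Suppose that $x$ has positive entries and that $g:=(2U-\frac12A^\top A)x$ has nonnegative entries. Define the convex functions $\theta_i(t):=\frac\beta2(g_i/x_i)t^2$ and take $b=0$. Then $0\in\mathcal W^*$, and
\[
x^k=(-1)^kx,\qquad z^k=-(-1)^k\beta Ax/2
\]
satisfies \eqref{opt}. It remains to choose $A$ and $x$.

Use scalar blocks in the order $a_1,c_{11},\dots,c_{1\nu},a_2,c_{21},\dots,a_\chi$, where the blocks $c_{jq}$ form $S$. Let each of the following constraints be a group:
\[
a_j+\sum_{q=1}^\nu c_{jq}+a_{j+1}=0\quad(1\le j<\chi),\qquad a_1-a_\chi=0 .
\]
Each $\Gamma_\alpha-S$ is a single edge, the parameters are $\chi$ and $\nu$, and the columns indexed by $S$ have norm one. Put $\tau:=4/(\chi-1)\le\frac14$, and let $x$ have the entries
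\[
a_j=(1+\tau)^{\chi-j},\qquad c_{jq}=3\tau a_{j+1}/\nu .
\]
Then $a_1\ge5$, and the $j$-th entry of $Ax$ is $(2+4\tau)a_{j+1}$ for $j<\chi$. The entries of $g$ are
\begin{align*}
g(a_1)&=(1+4\tau)a_2-\tfrac12(a_1+3)\ge0,\\
g(a_j)&=(1+4\tau)a_{j+1}-(1+2\tau)a_j=\tau(1-2\tau)a_{j+1}\ge0\qquad(1<j<\chi),\\
g(a_\chi)&=\tfrac12(a_1-1)-(1+2\tau)\ge0,\\
g(c_{jq})&=(1-2\tau)a_{j+1}+2\sum_{q'>q}c_{jq'}\ge\tfrac12a_{j+1}.
\end{align*}
Hence every block in $S$ has modulus at least $\beta\nu/(6\tau)=\beta\nu(\chi-1)/24$.
\end{proof}

\begin{remark}
The unit multiplier step in Corollary~\ref{cor:pair} cannot be enlarged either. Use \eqref{gam} with constant parameters and $\gamma\in(1,2)$, and put $u:=\sqrt{2-\gamma}$. The argument above applies with $g=(2U-\frac{u^2}2A^\top A)x$ and $z^k=-(-1)^k\gamma\beta Ax/2$. Keep only the blocks $a_1,\dots,a_m$, and take $a_j=(2/u-1)^{m-j}$. Then
\[
g(a_1)=\tfrac12(2-u)(ua_1-u-2),\qquad g(a_j)=0\quad(1<j<m),\qquad g(a_m)=\tfrac12u(ua_1-u-2).
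\]
There is thus an orbit of period two whenever $(2/u-1)^{m-1}\ge1+2/u$, which holds for large $m$. For $m=3$ it holds when $\gamma\ge14/9$, so the customary step $1.618$ already fails on a triangle.
\end{remark}

\section{Conclusions}\label{sec:end}

Sparsity, orthogonality and strong convexity guarantee the convergence of the e-ADMM for a suitable penalty parameter exactly when, within each group of constraints, the blocks that are not strongly convex are consistently ordered. The requirement of $m-2$ strongly convex functions is the case of one complete graph, and problems with pairwise constraints need no strong convexity at all. When the condition fails, no choice of penalty parameters works for all problems with the given pattern. The classification concerns patterns: an individual problem in case (III) may still be solved by the e-ADMM because of the particular values of its data.

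\end{document}
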